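# On the gonality of special curves on Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the minimal gonality of the smooth curves in every complete linear system of genus $g\ge 6$ on an unnodal complex Enriques surface. Knutsen and Lopez computed the gonality of the general curve and determined the minimal one up to an error of two. As a consequence we classify the systems in which the gonality is constant, which answers the Harris–Mumford question for these surfaces in genus $g\geq 6$. For $\phi\ge 8$ we also compute the gonality of each smooth curve, on any Enriques surface.

## 1. Introduction

Let $S$ be a complex Enriques surface and $L$ a nef line bundle with $L^2=2g-2>0$ whose linear system contains smooth irreducible curves. Denote by $\operatorname{gengon}|L|$ the gonality of a general curve in $|L|$, and by $\operatorname{mingon}|L|$ the least gonality of a smooth one. Set
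$$\phi(L)=\min\{E\cdot L \mid E>0,\ E^2=0\}.$$
The surface is *unnodal* if it contains no smooth rational curve. A general Enriques surface is unnodal.

Harris and Mumford asked whether linearly equivalent smooth curves on a K3 surface have the same gonality. By work of Donagi–Morrison [DM], Ciliberto–Pareschi [CP] and Knutsen [K2], they do, with explicit exceptions. The Clifford index is always constant, by Green–Lazarsfeld [GL]. On Enriques surfaces constancy can fail, and one is led to two questions.

1. What is $\operatorname{mingon}|L|$, and for which $L$ is the gonality constant?
2. Which curves in $|L|$ have lower gonality than the general one?

The closest earlier result is the following theorem of Knutsen and Lopez [KL1]:
$$\operatorname{gengon}|L|=\min\{2\phi(L),\ \mu(L),\ \lfloor L^2/4\rfloor+2\},\tag{1}$$
where
$$\mu(L)=\min\{N\cdot L-2\mid N>0,\ N^2=4,\ \phi(N)=2,\ N\not\equiv L\}$$
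and $\equiv$ denotes numerical equivalence. They also proved that $\operatorname{mingon}|L|\ge\operatorname{gengon}|L|-2$, which leaves three possible values. Pencils of higher degree on the general curve were studied in [RZ].

To state our answer to question 1, we use the *$\phi$-vector* $(\phi_1,\dots,\phi_{10})$ and the *fundamental presentation* of $L$ from [K3], recalled in §2. The numbers $\phi_1=\phi(L)$ and $\phi_2$ are the two least degrees of numerically distinct primitive effective isotropic divisors. The presentation involves isotropic divisors $E_1,\dots,E_{10},E_{9,10}$, and we put
$$B=E_9+E_{9,10},\qquad D=B+E_{10},\qquad G=D+E_{9,10}.$$
These have squares $4$, $10$ and $18$. The class $D$ is a Fano polarization.

**Theorem 1.1.** *Let $S$ be unnodal and $g\ge6$. Then*
$$\operatorname{mingon}|L|=\min\{2\phi_1,\ \phi_1+\phi_2-2\},$$
*except in the following cases.*

| | class of $L$ | $\operatorname{mingon}\lvert L\rvert$ |
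|---|---|---|
| (a) | $hB$, $h\ge2$ | $2\phi_1-4$ |
| (b) | $hB+D$, $h\ge1$, or $hB+G$, $h\ge0$ | $2\phi_1-3$ |
| (c) | $hB+E_1$, $h\ge2$ | $2\phi_1-2$ |
| (d) | $3E_1+2E_2$ | $4$ |

**Corollary 1.2.** *Let $S$ be unnodal and $g\ge6$. All smooth curves in $|L|$ have the same gonality if and only if*
$$\phi_2\ge\phi_1+2,\qquad\text{or}\qquad L\equiv D,\qquad\text{or}\qquad L\equiv3E_1+2E_2 .$$
*For $g\ge7$, the same condition characterizes constancy of the Clifford index.*

Regarding question 2, we prove the following.

**Theorem 1.3.** *Let $S$ be any Enriques surface and assume $\phi(L)\ge8$.*

*(i) Every smooth curve $C\in|L|$ satisfies*
$$\operatorname{gon}(C)=\min\Big\{2\phi(L),\ \min_{(N,Z)}\big(N\cdot L-\operatorname{length}(C\cap Z)\big)\Big\}.$$
*Here $Z$ is the base scheme of a pencil without fixed components in $|N|$, and either $N^2=2$, or $N^2=4$ and $\phi(N)=2$.*

*(ii) If $S$ is unnodal, every integer between $\operatorname{mingon}|L|$ and $\operatorname{gengon}|L|$ is the gonality of a smooth curve in $|L|$.*

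Curves with $\phi=1$ are hyperelliptic, so the assumption $g\ge6$ leaves out only four numerical types, all with $\phi=2$. We do not treat them. On nodal surfaces we obtain a lower bound for the minimal gonality (Proposition 3.2), but we do not determine when it is attained.

In §2 we prove two estimates in the Enriques lattice. In §3 we combine them with the Lazarsfeld–Mukai bundle to bound the gonality from below. In §4 we construct curves attaining the bound and prove Theorem 1.1. Section 5 contains the remaining proofs and an example.

## 2. Fundamental presentations and two numerical estimates

In this section $S$ is any Enriques surface. An *isotropic $10$-sequence* consists of effective divisors $E_1,\dots,E_{10}$ with $E_i\cdot E_j=1-\delta_{ij}$. Their sum is numerically $3D$ for an integral class $D$, and $D,E_1,\dots,E_{10}$ generate $\operatorname{Num}S$, cf. [CD, Ch. II, §5]. The class $E_{9,10}=D-E_9-E_{10}$ is effective and isotropic. It has intersection $2$ with $E_9$ and $E_{10}$, and intersection $1$ with the other $E_i$.

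**Proposition 2.1** ([K3, Thm. 1.3, Props. 2.3 and 5.5]). *Let $L$ be effective with $L^2>0$. There is an isotropic $10$-sequence such that*
$$L\equiv a_1E_1+\dots+a_7E_7+a_9E_9+a_{10}E_{10}+a_0E_{9,10},\tag{2}$$
*with nonnegative integers $a_1\ge\dots\ge a_7$ and $a_9+a_{10}\ge a_0\ge a_9\ge a_{10}$. The numbers $\phi_i=E_i\cdot L$ depend only on $L$, and $\phi(L)=\phi_1\le\dots\le\phi_{10}$.*

This is the fundamental presentation of $L$, taken modulo $K_S$. The sum of its coefficients is $\phi_8$. We also have $a_1=\phi_8-\phi_1$ and $E_{9,10}\cdot L\ge\phi_8$.

Set $W_i=E_1+\dots+E_i$. Then (2) becomes
$$L\equiv c_1W_1+\dots+c_7W_7+hB+dD+eG,\tag{3}$$
with the nonnegative coefficients
$$c_i=a_i-a_{i+1}\ \ (a_8:=0),\qquad h=a_9-a_{10},\qquad d=a_9+a_{10}-a_0,\qquad e=a_0-a_9 .$$
We will use the following intersection numbers.

| | $W_1$ | $W_i$, $2\le i\le7$ | $B$ | $D$ | $G$ |
|---|---|---|---|---|---|
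| $E_1$ | $0$ | $i-1$ | $2$ | $3$ | $4$ |
| $E_2$ | $1$ | $i-1$ | $2$ | $3$ | $4$ |
| $E_8$ | $1$ | $i$ | $2$ | $3$ | $4$ |
| $B$ | $2$ | $2i$ | $4$ | $7$ | $9$ |

Fix $L$ and its isotropic sequence. If $N$ is effective with $N^2>0$, take a fundamental presentation of $N$. Let $N_0$ be the class with the same coefficients, formed with the sequence of $L$.

**Lemma 2.2.** *We have $N_0^2=N^2$ and $N\cdot L\ge N_0\cdot L$.*

*Proof.* The classes
$$r_0=E_{9,10}-E_8,\qquad r_i=E_{i+1}-E_i\quad(1\le i\le9)$$
form a root basis of type $T_{2,3,7}$. Their Weyl group is the group of isometries of $\operatorname{Num}S$ preserving the positive cone [CD, Ch. II, §5]. Both $L$ and $N_0$ have nonnegative intersection with every $r_i$.

The isometry $w$ carrying the sequence of $L$ to that of $N$ lies in this Weyl group, and $N\equiv wN_0$. Since $N_0$ is dominant, $wN_0-N_0$ is a nonnegative combination of the $r_i$ [Kac, Prop. 3.12]. Intersecting with $L$ gives the inequality. ∎

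From the row of $E_8$ in the table, the classes $N_0$ of positive square with $E_8\cdot N_0\le3$ are
$$W_2,\quad B,\quad W_1+W_2,\quad W_3,\quad W_1+B,\quad D.\tag{4}$$
Their squares are $2,4,4,6,8,10$, respectively.

**Lemma 2.3.** *Let $N$ be effective with $N^2>0$ and $2N\cdot L\le L^2$. Put $f=N\cdot L-N^2$.*

*(i) We have $f\ge N^2$.*

*(ii) If $N_0\not\equiv B$, then $f\ge\min\{2\phi_1,\phi_1+\phi_2-2\}$.*

*(iii) If $\phi_1\ge8$ and $N_0\not\equiv W_2,B$, then $f\ge2\phi_1$.*

*Proof.* The Hodge index theorem gives
$$N^2L^2\le(N\cdot L)^2\le\tfrac12(N\cdot L)L^2.$$
Hence $f\ge\frac12N\cdot L\ge N^2$, which proves (i).

The class $N$ is a sum of $t=E_8\cdot N_0$ effective isotropic classes, so $N\cdot L\ge t\phi_1$. If $t\ge4$, then $f\ge2\phi_1$. We may therefore assume that $N_0$ is in the list (4).

For $N_0\equiv W_2$, Lemma 2.2 gives $f\ge\phi_1+\phi_2-2$. For the last four classes of (4), we use Lemma 2.2 together with
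$$B\cdot L\ge2\phi_8\ge2\phi_2,\qquad 3D\cdot L\ge\phi_1+9\phi_2\ge3\phi_1+7\phi_2 .$$
This gives the following bounds.

| $N_0$ | $N^2$ | lower bound for $f$ |
|---|---|---|
| $W_1+W_2$ | $4$ | $2\phi_1+\phi_2-4$ |
| $W_3$ | $6$ | $\phi_1+2\phi_2-6$ |
| $W_1+B$ | $8$ | $\phi_1+2\phi_2-8$ |
| $D$ | $10$ | $\phi_1+\frac73\phi_2-10$ |

Each bound is at least $2\phi_1$ when $\phi_1\ge8$. This proves (iii).

For (ii), consider the first row. If $\phi_1\ge2$, its bound is at least $\phi_1+\phi_2-2$. If $\phi_1=1$, then $f\ge4>2\phi_1$ by (i).

In the other three rows, if $\phi_2\le\frac12N^2+1$, then (i) gives $f\ge2\phi_2-2\ge\phi_1+\phi_2-2$. Otherwise $\phi_2\ge5,6,7$, respectively, and the bound in the table is at least $\phi_1+\phi_2-2$. ∎

From now on assume $L^2\ge10$. By (3),
$$B\cdot L-\phi_1-\phi_2=c_1+2(c_2+\dots+c_7)+d+e.\tag{5}$$
Call $L$ *extremal* if it is in one of the cases (a)–(c) of Theorem 1.1. The right side of (5) is at most $1$ exactly when $L$ is extremal or $L\equiv D$. Define
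$$m(L)=\begin{cases}B\cdot L-4&\text{if $L$ is extremal},\\ \min\{2\phi_1,\phi_1+\phi_2-2\}&\text{otherwise.}\end{cases}$$
In cases (a)–(c), the intersection table shows that $m(L)$ is the value listed in Theorem 1.1. It also shows that this value is less than $\min\{2\phi_1,\phi_1+\phi_2-2\}$.

**Corollary 2.4.** *If $N$ is effective, $N^2>0$ and $2N\cdot L\le L^2$, then $N\cdot L-N^2\ge m(L)$.*

*Proof.* By Lemma 2.3(ii) we may assume $N_0\equiv B$, so that $N\cdot L-N^2\ge B\cdot L-4$. This settles the extremal case. The case $L\equiv D$ cannot occur, as it would give $2N\cdot L\ge14>L^2$. In all other cases, (5) gives $B\cdot L-4\ge\phi_1+\phi_2-2$. ∎

**Lemma 2.5.** *If $L\not\equiv D$, then $L^2\ge4m(L)-4$.*

*Proof.* If $L$ is extremal, then $L^2-4m(L)=(L-2B)^2$. This is nonnegative when $h\ge2$. For $L\equiv B+D$, $B+G$ and $G$ it equals $0$, $4$ and $-2$, respectively.

Assume that $L$ is not extremal. Write $\phi=\phi_1$ and $j=\min\{2,\phi_2-\phi_1\}$, so that
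$$4m(L)-4=8\phi-12+4j.$$
In (2), the coefficients other than $a_1$ have sum $\phi$, and the corresponding divisors have degree at least $\phi_2$. Intersecting (2) with $L$ therefore gives
$$L^2\ge\phi\,(\phi_8+\phi_2-\phi).\tag{6}$$

**Case $j\ge1$.** By (6),
$$L^2-(4m(L)-4)\ge(\phi-2)(\phi-6+2j)\ge-1.$$
The left side is even, so it is nonnegative.

**Case $j=0$ and $\phi_8>\phi$.** By (6), the same difference is at least $(\phi-3)(\phi-4)\ge0$.

**Case $\phi_8=\phi$.** The difference is at least $(\phi-2)(\phi-6)$, so we may assume $3\le\phi\le5$. All $c_i$ vanish, and $\phi=2h+3d+4e$. Hence $L\equiv D$, $2B$, $G$ or $B+D$, and each of these has been excluded. ∎

## 3. Extending pencils from the curve to the surface

The next proposition is an instance of the vector bundle method of [La, DM], which was applied to Enriques surfaces in [K1, KL1]. Its borderline case reflects Kim's link between exceptional bundles and nodal surfaces [Kim]. We include a proof of the form we need.

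**Proposition 3.1.** *Let $C\in|L|$ be smooth, and let $(A,V)$ be a base point free pencil of degree $k$ on $C$. Assume one of the following:*

- *$4k\le L^2$;*
- *$S$ is unnodal, $L\equiv D$ and $k=3$.*

*Then there are a line bundle $N$ with $2N\cdot L\le L^2$ and a pencil in $|N|$ without fixed components whose restriction to $C$ has moving part $(A,V)$. If $Z$ is its base scheme, then*
$$k=N\cdot L-\operatorname{length}(C\cap Z)\ge N\cdot L-N^2.\tag{7}$$

*Proof.* Let $F$ be the kernel of the evaluation map $V\otimes\mathcal O_S\to A$. It is a rank two vector bundle with $c_1(F)=-L$ and $c_2(F)=k$. By Riemann–Roch,
$$\chi(F,F)=4+L^2-4k.$$

Suppose that $F$ is slope stable with respect to $L$. Any nonzero map from $F$ to $F$ or to $F(K_S)$ then has rank two. Its determinant is a nonzero constant, so it is an isomorphism. Thus both spaces of maps have dimension at most one, and Serre duality gives $\chi(F,F)\le2$. This is impossible if $4k\le L^2$.

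In the remaining case $\chi(F,F)=2$, so $F\simeq F(K_S)$. Let $\pi:X\to S$ be the K3 cover, with involution $\iota$. After scaling, the isomorphism makes $F$ a module over $\pi_*\mathcal O_X=\mathcal O_S\oplus\mathcal O_S(K_S)$. Hence $F(E_1)=\pi_*\Lambda$ for a line bundle $\Lambda$ on $X$, and $\pi^*(F(E_1))=\Lambda\oplus\iota^*\Lambda$. Comparing Chern classes,
$$(\Lambda+\iota^*\Lambda)^2=2(2E_1-L)^2=-4,\qquad(\Lambda-\iota^*\Lambda)^2=2(L^2-4k)=-4.$$
So $\Lambda^2=-2$, and one of $\pm\Lambda$ is effective. Pushing forward gives an effective divisor on $S$ of class $\pm(2E_1-L)$. Its square is $-2$, which is impossible on an unnodal surface.

Thus $F$ is not stable. It contains a saturated line subsheaf $\mathcal O_S(-N)$ with $2N\cdot L\le L^2$. Choose a basis $v_1,v_2$ of $V$. The inclusion $\mathcal O_S(-N)\subset V\otimes\mathcal O_S$ is given by sections $s_1,s_2\in H^0(N)$ satisfying
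$$s_1v_1+s_2v_2=0\quad\text{on }C.\tag{8}$$
Since $L$ is nef and $N\cdot L<L^2$, no nonzero section of $N$ vanishes on $C$. As $v_1,v_2$ are linearly independent, (8) shows that $s_1,s_2$ are linearly independent too.

If $s_1,s_2$ had a common divisorial zero, we could divide by it and retain (8). This would contradict saturation. So they span a pencil without fixed components, and its base scheme $Z$ has length $N^2$. Finally, (8) says that $[s_1:s_2]=[-v_2:v_1]$ on $C$, which gives (7). ∎

If $N^2=0$ in the proposition, the pencil is composed with an elliptic fibration. Its fibres are numerically twice an isotropic class, so
$$k=N\cdot L\ge2\phi_1.\tag{9}$$

**Proposition 3.2.** *Let $S$ be any Enriques surface and $L^2\ge10$. If $L\equiv D$, assume that $S$ is unnodal. Then every smooth $C\in|L|$ satisfies $\operatorname{gon}(C)\ge m(L)$.*

*Proof.* Suppose that $k=\operatorname{gon}(C)\le m(L)-1$. If $L\not\equiv D$, then $4k\le L^2$ by Lemma 2.5. If $L\equiv D$, then $k\le3$. In either case Proposition 3.1 applies. If $N^2=0$, then (9) gives $k\ge m(L)$. If $N^2>0$, then (7) and Corollary 2.4 give $k\ge m(L)$. Both are contradictions. ∎

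## 4. Proof of Theorem 1.1

In this section $S$ is unnodal. We use the following standard facts from [CD].

- An effective divisor of positive square is ample. It is base point free if $\phi\ge2$, and very ample if $\phi\ge3$.
- A line bundle of square $-2$ has no cohomology.
- A primitive effective isotropic divisor $E$ is an irreducible curve of arithmetic genus one, with $h^0(E)=1$ and $h^1(E)=0$. The elliptic pencil $|2E|$ has a second double fibre $2E'$, where $E'\sim E+K_S$.

The pencil $|E_1+E_2|$ is spanned by $E_1+E_2$ and $E_1'+E_2'$. Its base scheme therefore consists of the two reduced points $E_1\cap E_2'$ and $E_1'\cap E_2$.

We first treat two small systems.

**Lemma 4.1.** *If $L\equiv2E_1+E_2+E_3$, then $|L|$ contains a smooth curve of gonality at most $3$.*

*Proof.* The line bundles $E_2-E_3$ and $E_2-E_3-E_1$ have square $-2$, so they have no cohomology. The restriction sequence gives $H^0(\mathcal O_{E_1}(E_2-E_3))=0$. Hence $E_1,E_2,E_3$ have no common point. The same holds after replacing any $E_i$ by $E_i'$.

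Put $N=E_1+E_2$ and $M=L-N\equiv E_1+E_3$. By the above, the pencils $|N|$ and $|M|$ have disjoint base schemes. The subsystem of $|L|$ spanned by $|N|+|M|$ thus has four base points, and at each of them some member is smooth. By Bertini's theorem its general member $C$ is smooth. The pencil $|N|$ induces on $C$ a pencil of degree at most $N\cdot L-2=3$. ∎

**Lemma 4.2.** *If $L\equiv3E_1+2E_2$, then every smooth curve in $|L|$ has gonality $4$.*

*Proof.* The pencil $|2E_1|$ shows that the gonality is at most $4$. Suppose that a smooth curve $C$ has gonality $k\le3$. Since $L^2=12$, Proposition 3.1 applies. By (7), (9) and Lemma 2.3(i), we get $N^2=2$ and $N\cdot L\le5$.

The class $N$ is a sum of two distinct primitive isotropic classes. The degrees of $E_1$ and $E_2$ are $2$ and $3$, and every other primitive effective isotropic class has degree at least $5$. Hence $N\equiv E_1+E_2$, and by (7) the curve $C$ contains the whole base scheme $Z$ of $|N|$.

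After exchanging $E_1$ and $E_1'$ if necessary, $L\sim2N+E_1'$. Let $s_1,s_2$ be a basis of $H^0(N)$, and consider the Koszul sequence
$$0\to\mathcal O_S(E_1')\to\mathcal O_S(N+E_1')^{\oplus2}\to\mathcal I_Z\otimes L\to0 .$$
As $h^1(E_1')=0$, the curve $C$ has an equation $s_1t_1+s_2t_2$ with $t_i\in H^0(N+E_1')$.

Let $p$ be the point of $Z$ on $E_1$. Since $E_1'$ is disjoint from $E_1$, we have $\mathcal O_{E_1}(N+E_1')\simeq\mathcal O_{E_1}(p)$. Every section of this bundle vanishes at $p$. Thus $s_1,s_2,t_1,t_2$ all vanish at $p$, and $C$ is singular there. This is a contradiction. ∎

*Proof of Theorem 1.1.* Case (d) is Lemma 4.2. In all other cases, by Proposition 3.2, it suffices to find a smooth curve of gonality at most $m(L)$. Smooth members of $|L|$ are connected because $L$ is ample.

**Case $m(L)=2\phi_1$.** The pencil $|2E_1|$ has degree $2\phi_1$ on every smooth curve in $|L|$.

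**Case $L$ extremal.** The class $M=L-B$ has positive square and $\phi(M)\ge2$. This follows from (3) and the intersection table unless $L\equiv G$. In that case $M\equiv E_{10}+E_{9,10}$, which is $B$ with the indices $9$ and $10$ exchanged. So both $|B|$ and $|M|$ are base point free.

Two general sections $s_1,s_2$ of $B$ meet in a reduced scheme $Z$ of length four. The sections $s_1t_1+s_2t_2$, with $t_i\in H^0(M)$, generate $\mathcal I_Z\otimes L$. A general one therefore defines a smooth curve $C\supset Z$. As $B\cdot L<L^2$, the curve $C$ lies in no member of $|B|$. Hence $s_1/s_2$ is nonconstant on $C$, of degree at most $B\cdot L-4=m(L)$.

**Case $L$ not extremal, $m(L)<2\phi_1$ and $\phi_1\ge3$.** Embed $S$ by $|L|$. Let $\ell$ be the line joining the two base points of $|E_1+E_2|$. Since $S$ contains no line, $\ell\cap S$ is finite. A general hyperplane through $\ell$ contains none of the tangent planes of $S$ at these points. By Bertini's theorem it cuts out a smooth curve. On this curve, $|E_1+E_2|$ induces a pencil of degree at most $\phi_1+\phi_2-2=m(L)$.

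**Case $m(L)<2\phi_1$ and $\phi_1\le2$.** If $\phi_1=1$, then $L\equiv(g-1)E_1+E_2$ and $m(L)=2$, so this case does not arise. If $\phi_1=2$, then (3) gives
$$L\equiv c_1E_1+L_0,\qquad L_0\in\{2W_2,\,W_3,\,B\},\qquad\phi_2=c_1+2 .$$
The condition $m(L)<4$ means $c_1\le1$. Since $L^2\ge10$, the only possibilities are $3E_1+2E_2$ and $2E_1+E_2+E_3$. The first is case (d). The second has $m(L)=3$ and is covered by Lemma 4.1. ∎

## 5. Proofs of Corollary 1.2 and Theorem 1.3

*Proof of Corollary 1.2.* If $\phi_2\ge\phi_1+2$ or $L\equiv3E_1+2E_2$, then $\operatorname{mingon}|L|=2\phi_1$, so the gonality is constant. If $L\equiv D$, then $\operatorname{mingon}|L|=4$, which is the largest possible gonality in genus $6$.

In all other cases, $\operatorname{mingon}|L|=m(L)<2\phi_1$. A class $N$ with $N^2=4$ and $\phi(N)=2$ has $N_0\equiv B$, so Lemma 2.2 gives $\mu(L)=B\cdot L-2$. By (5) and the definition of $m(L)$, this is at least $m(L)+2$. Lemma 2.5 gives $\lfloor L^2/4\rfloor+2\ge m(L)+1$. Hence $\operatorname{gengon}|L|>m(L)$ by (1).

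For the last assertion we use [KL2]: a smooth curve of genus at least $4$ on an Enriques surface satisfies $\operatorname{Cliff}(C)=\operatorname{gon}(C)-2$, unless it is a plane quintic. Plane quintics have genus $6$. ∎

*Proof of Theorem 1.3.* (i) Some elliptic pencil has degree $2\phi_1$ on $C$, because a primitive isotropic class can be made nef by reflections in smooth rational curves without increasing its degree. The other pencils in the statement are nonconstant on $C$, since their members have arithmetic genus at most $3$. So $k=\operatorname{gon}(C)$ is at most the stated minimum.

For the reverse inequality we may assume $k<2\phi_1$. By (6),
$$L^2\ge\phi_1^2\ge8\phi_1>4k,$$
so Proposition 3.1 applies. By (7), (9) and Lemma 2.3(iii), we have $N^2>0$ and $N_0\equiv W_2$ or $B$. The equality in (7) now proves (i).

(ii) Put $m=m(L)$. By (1) and the definition of $m$, we have $\operatorname{gengon}|L|\le\min\{2\phi_1,m+2\}$. It thus suffices to find a curve of gonality $m+1$ when $m<2\phi_1$.

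Consider the line bundles $N$ of the two types in (i) that satisfy $N\cdot L-N^2=m$. There is at least one, and there are finitely many by the Hodge index theorem. Let $\mathcal Z$ be the set of base schemes of pencils in these systems. It consists of finitely many schemes of length two, together with the fibres of finitely many finite morphisms $S\to\mathbb P^2$ of degree four. By the proof of (i) and Corollary 2.4, a smooth curve of gonality $m$ contains a member of $\mathcal Z$.

Choose one such $N$ and a general pencil in $|N|$. Let $T$ consist of all but one of its base points. Then $T$ has length one or three and contains no member of $\mathcal Z$. Only finitely many members of $\mathcal Z$ meet $T$.

On an unnodal Enriques surface, $L$ is $r$-very ample if and only if $\phi(L)\ge r+2$ [K1, Sz]. So every scheme of length at most seven imposes independent conditions on $|L|$. This has three consequences for the system $|\mathcal I_T\otimes L|$.

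- Its general member is smooth, because $\mathcal I_T\otimes L$ is globally generated.
- Containing any fixed member of $\mathcal Z$ is a proper closed condition on it.
- A member of $\mathcal Z$ of length four that is disjoint from $T$ imposes four conditions on it, and these members move in two-dimensional families.

Hence a general $C\in|\mathcal I_T\otimes L|$ is smooth and contains no member of $\mathcal Z$, so that $\operatorname{gon}(C)>m$. The chosen pencil has degree at most $m+1$ on $C$. Thus $\operatorname{gon}(C)=m+1$. ∎

**Example: the case $\phi_1=3$.** Let $S$ be unnodal. By (3), $L\equiv cE_1+L_0$ with $c\ge0$ and
$$L_0\in\{D,\ W_4,\ W_2+B,\ W_2+W_3,\ 3W_2\}.$$
These five classes have genera $6,7,8,9,10$, and each copy of $E_1$ adds $3$ to the genus. We have $\phi_2=3+c$. So the minimal gonality is $4$ for $c=0$, $5$ for $c=1$, and $6$ for $c\ge2$.

In particular, constancy of the gonality is not determined by $g$ and $\phi$. The classes
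$$4E_1+3E_2\qquad\text{and}\qquad3E_1+E_2+E_3+E_4$$
both have $g=13$, $\phi=3$ and general gonality $6$. The first system contains smooth pentagonal curves, while every smooth curve in the second has gonality $6$.
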